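\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fc}{\mathcal F_{\rm c}}
\newcommand{\Fp}{\mathcal F_{\rm p}}
\newcommand{\Gc}{\Gamma_{\rm c}}
\newcommand{\Gp}{\Gamma_{\rm p}}
\newcommand{\eps}{\varepsilon}

\title{Sharp adaptive estimation for nonparametric regression\\ with circular and spherical responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

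\begin{document}
\maketitle

\begin{abstract}
We estimate, at a point, the conditional mean direction of a circular response given a real predictor. For a known design distribution, Nguyen, Pham Ngoc and Rivoirard bounded the adaptive risk on anisotropic H\"older classes, leaving a logarithmic gap with their lower bound. We determine this risk exactly, constant included, for all smoothness indices and radii, and we attain it without knowing the design. We then give an estimator whose rate depends on the smoothness of the mean direction alone, so that the concentration of the response may be discontinuous. It also has the optimal constant, on spheres of every dimension. Both estimators combine local polynomial fits through a Radon point and need no optimal kernel. At smoothness two, the constant is strictly larger than the classical optimal recovery constant.
\end{abstract}

\tableofcontents

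\section{Introduction}\label{sec:intro}

Wind headings, bearings of migrating animals and times of day are recorded as angles, that is, as points of the circle $\Sp^1$. Directions in space are points of a sphere. Mardia and Jupp \cite{MJ} give a general account of such data.

This paper concerns the regression of a direction on a real predictor. In the circular case we observe $n$ independent copies of $(X,\Theta)\in\R\times\Sp^1$ and estimate, at a fixed point $x$,
\[
m(x)=\mathrm{atan2}\big(m_1(x),m_2(x)\big),\quad m_1(x)=\E[\sin\Theta\mid X=x],\quad m_2(x)=\E[\cos\Theta\mid X=x].
\]
The loss is $d_c(\theta,\theta')=1-\cos(\theta-\theta')$.

Early models were parametric, see Fisher and Lee \cite{FL}. Kernel smoothers were studied by Di Marzio et al.\ \cite{DPT13} and Meil\'an-Vila et al.\ \cite{MV}. The reference result on adaptation is due to Nguyen, Pham Ngoc and Rivoirard \cite[Theorem 3.6]{NPR}. They assume that the distribution function $F_X$ of $X$ is known and that $g_j=m_j\circ F_X^{-1}$ is H\"older with index $\beta_j$, at most the order of their kernel. With $\beta=\min(\beta_1,\beta_2)$, their estimator satisfies, for large $n$,
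\begin{equation}\label{eq:NPR}
\E\, d_c\big(\widehat m(x),m(x)\big)\le \frac{C}{\delta^2}\Big(\frac{\log n}{n}\Big)^{2\beta/(2\beta+1)},
\end{equation}
where $\delta$ is the smallest nonzero number among $|m_1(x)|$ and $|m_2(x)|$. This bound degenerates as $m(x)$ approaches a coordinate axis. Their lower bound has no logarithm. They expect that $F_X$ can be estimated at no cost in the rate, and they leave spherical responses open. Nguyen and Pham Ngoc \cite{NP} have since obtained bounds of the same form for noisy predictors. For spheres, manifolds and metric spaces, non-adaptive results can be found in \cite{DPT14,Lin,Schotz,IK}.

Exact constants for pointwise adaptation are known in Gaussian white noise. Lepski and Spokoiny \cite{LS} treated H\"older classes of index at most $2$, and Tsybakov \cite{Tsy} treated Sobolev classes. Klemel\"a and Tsybakov \cite{KT} gave a general scheme whose kernels are obtained by solving an optimal recovery problem, in the spirit of Donoho \cite{Don}. We know of no exact constant for directional responses.

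\medskip
\textit{Our contributions.} Theorem \ref{thm:c} replaces $C/\delta^2$ in \eqref{eq:NPR} by the exact constant. It holds for unknown $F_X$ and needs no upper limit on the smoothness. The constant degenerates only when $m_1(x)^2+m_2(x)^2\to0$.

Theorem \ref{thm:p} improves the rate itself, by dropping the smoothness of $m_1$ and $m_2$. Write $\zeta=\Theta-m(X)$. Suppose only that the direction $m\circ F_X^{-1}$ is $(\beta,L)$-H\"older and that $\E[\cos\zeta\mid X]\ge\rho$ and $\E[\sin^2\zeta\mid X]\le\sigma^2$ near $x$. Then one estimator, depending on none of $\beta,L,\rho,\sigma,F_X$, has risk at most
\[
(1+o(1))\,\frac{\omega_\beta^2}{2}\,L^{2/(2\beta+1)}\Big(\frac{2}{2\beta+1}\,\frac{\sigma^2}{\rho^2}\,\frac{\log n}{n}\Big)^{2\beta/(2\beta+1)}
\]
for every $\beta>0$, with $\omega_\beta$ defined in \eqref{eq:omega}. The same holds on every sphere.

Theorem \ref{thm:low} shows that neither constant can be lowered without losing a power of $n$ on a smoother class. In particular the logarithm in \eqref{eq:NPR} is necessary.

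Several ingredients are borrowed. Warping and smoothing on ranks come from \cite{Stute,KP,Chagny}. The selection rule is a form of Lepski's method \cite{Lepski}, with tests on local polynomial residuals as in Spokoiny \cite{Spok} and scale-dependent thresholds as in \cite{LS,DS}. A local polynomial estimator of a ratio appears, for densities, in Holzmann and Meister \cite{HM}. Radon points serve as multivariate medians in \cite{Clarkson}. The lower bounds use the two-point argument of \cite{Lepski,BL}, and the role of a modulus of continuity between two classes was identified by Cai and Low \cite{CL}. What appears to be new in the method is that fits of growing degree, tested in a local $L^2$ norm and combined across scales, reach the sharp constant for all $(\beta,L)$ at once, without solving any extremal problem.

\medskip
\textit{Plan.} Section \ref{sec:proc} defines the estimators and Section \ref{sec:results} states the results. Section \ref{sec:const} evaluates the constants. The proofs are in Section \ref{sec:proofs}.

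\medskip
\textit{Notations.} The Euclidean norm is $|\cdot|$. We put $\dir(y)=y/|y|$, and $\dir(0)$ is an arbitrary unit vector. Given $\beta>0$, let $\ell$ be the integer with $\ell<\beta\le\ell+1$, and let $\mathcal Q$ be the space of polynomials of degree at most $\beta$, real or vector-valued according to the context. For $f$ defined on an interval $J$,
\[
[f]_{\beta,J}=\sup_{t\ne t'\in J}\frac{|f^{(\ell)}(t)-f^{(\ell)}(t')|}{|t-t'|^{\beta-\ell}},\qquad
[f]^*_{\beta,J}=\min_{Q\in\mathcal Q}\,[f-Q]_{\beta,J}.
\]
The two seminorms agree unless $\beta$ is an integer. In that case, for real $f$, the second is half the essential oscillation of $f^{(\beta)}$. We set
\begin{equation}\label{eq:omega}
\omega_\beta=\sup\big\{\phi(0):\ \phi:\R\to\R,\ [\phi]^*_{\beta,\R}\le1,\ \|\phi\|_{L^2(\R)}\le1\big\},
\end{equation}
\[
r=r(\beta)=\frac{2\beta}{2\beta+1},\quad r(\infty)=1,\qquad h=\Big(\frac{\log n}{n}\Big)^{1/(2\beta+1)},\qquad \psi_n=h^\beta .
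\]
Note that $nh\psi_n^2=\log n$. The symbol $\lesssim$ hides constants that depend only on the fixed parameters.

\section{The estimation procedure}\label{sec:proc}

Section \ref{sec:frame} describes the model. Section \ref{sec:warp} builds one local fit for each window, and Section \ref{sec:select} selects and combines these fits.

\subsection{The framework of directional data}\label{sec:frame}

Let $(X_i,Y_i)_{i\le n}$ be independent copies of $(X,Y)\in\R\times\Sp^{p-1}$, where $p\ge2$. We assume that $F_X$ is continuous and that $u_x:=F_X(x)\in(0,1)$. Then $U=F_X(X)$ is uniform on $(0,1)$. Write
\[
G(u)=\E[Y\mid U=u]=\varrho(u)\mu(u),\qquad \varrho(u)=|G(u)|,\quad \mu(u)\in\Sp^{p-1}.
\]
We call $\varrho$ the concentration and $\mu$ the mean direction. The target is $\mu(u_x)$, for the version of $\mu$ that is continuous near $u_x$. The loss is $d_c(a,b)=1-\langle a,b\rangle=|a-b|^2/2$. Taking $p=2$ and $Y=(\sin\Theta,\cos\Theta)$ gives $G=(g_1,g_2)$ and the problem of Section \ref{sec:intro}. For a class $\mathcal F$ of laws with a common design distribution, let
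\[
R_n(T_n,\mathcal F)=\sup_{\mathcal F}\E\,d_c\big(T_n,\mu(u_x)\big).
\]

We adapt to all $\beta<\bar\beta$, where $\bar\beta\in(0,\infty]$ is fixed. Put
\[
\bar n=n^{r(\bar\beta)},\qquad \gamma=2\big(r(\bar\beta)-r(\beta)\big).
\]
The main case is $\bar\beta=\infty$, for which $\bar n=n$ and $\gamma=2/(2\beta+1)$. Finite values correspond to the bounded range of smoothness in \cite{NPR}.

\subsection{Warping strategy}\label{sec:warp}

With $\widehat F_n$ the empirical distribution function of the $X_i$, let $t_i=\widehat F_n(X_i)-\widehat F_n(x)$. Define
\[
D=\big\lceil\sqrt{\log\log n}\,\big\rceil,\qquad M=2^D,\qquad N=2^{\lceil\sqrt{\log n}\,\rceil}.
\]
In the list $D,\ M,\ \log n,\ N,\ n$, every fixed power of a term is negligible compared with every positive power of the next. Let $K$ be the largest power of two not exceeding $\bar n/N$. The windows are
\[
W_k=\{i:|t_i|\le k/n\},\qquad k\in\mathcal K:=\{N,2N,4N,\dots,K\}.
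\]
Let $\bar Y$ be the average of the $Y_i$ with $K/n<|t_i|\le2K/n$. These observations lie in no window. We consider two ways of centring the responses:
\[
\text{Cartesian: } e=\bar Y,\ C_i=1;\qquad\qquad \text{polar: } e=\dir(\bar Y),\ C_i=\langle Y_i,e\rangle .
\]
In both cases $Z_i=Y_i-C_ie$. In the polar case, the ratio of the conditional means of $Z_i$ and $C_i$ is $\mu/\langle\mu,e\rangle-e$, from which $\varrho$ has cancelled.

Let $\mathcal P$ be the space of $\R^p$-valued polynomials of degree at most $D$. We identify a function $w$ with the array $(w(t_i))_i$. For an array $a=(a_i)$ of vectors, put
\[
\|a\|_k^2=\sum_{i\in W_k}|a_i|^2,\qquad
S_k(a)=\sup_{w\in\mathcal P,\ \|w\|_k\le1}\ \sum_{i\in W_k}\langle w(t_i),a_i\rangle .
\]
Thus $S_k(a)\le\|a\|_k$ is the norm of the orthogonal projection of $a$ on $\mathcal P$. Writing $Ca=(C_ia_i)_i$, we define the fit $\widehat P_k\in\mathcal P$ by
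\[
S_k(Z-C\widehat P_k)=0 .
\]
This is a square linear system. If it is singular, we put $\widehat P_k=0$.

\subsection{Bandwidth selection}\label{sec:select}

For $j\in\mathcal K$ define
\[
\widehat\sigma_j^2=\sup_{w\in\mathcal P,\ \|w\|_j\le1}\ \sum_{i\in W_j}\langle w(t_i),Z_i\rangle^2,\qquad
\lambda_j=\widehat\sigma_j\sqrt{2\log(\bar n/j)}+D^{-1}\sqrt{\log n}.
\]
A window $k\in\mathcal K$ is \emph{accepted} if
\[
S_j(Z-C\widehat P_k)\le\lambda_j\quad\text{for all }j\in\mathcal K\text{ with }j\le k/M .
\]
The window $N$ is always accepted. Let $\widehat k$ be the largest element of $\mathcal K$ such that all $k\le\widehat k$ are accepted, and put
\[
k_s=\max\big(\widehat k/M^{3s},N\big),\qquad s=0,\dots,p+1 .
\]
By Radon's theorem, $p+2$ points of $\R^p$ can be split into two groups whose convex hulls meet. Let $\widehat v$ be such a common point for the $\widehat P_{k_s}(0)$, chosen by a fixed measurable rule. Deleting one point leaves one of the groups intact, so
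\begin{equation}\label{eq:radon}
\widehat v\text{ lies in the convex hull of any }p+1\text{ of the points }\widehat P_{k_s}(0).
\end{equation}
The estimator is $\dir(e+\widehat v)$. We denote it by $\widehat\mu^{\rm c}$ in the Cartesian case and by $\widehat\mu^{\rm p}$ in the polar case. If $\mathcal K$ is empty or $\bar Y$ is undefined, its value is arbitrary.

The last step has the following purpose. Fits on windows much narrower than the oracle window have negligible error. Accepted fits on much wider windows are so smooth that the tests bound their error by the sharp constant. At most one $k_s$ falls between these two regimes, and \eqref{eq:radon} lets us discard it without knowing which it is.

\section{Theoretical results}\label{sec:results}

\subsection{Rates of convergence and exact constants}

Both upper bounds follow from one statement about $\widehat v$, which will be applied conditionally on the design and on $\bar Y$. Let $k_*$ be the power of two in $[nh,2nh)$, and let $J_n=[-K/n,K/n]$.

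\begin{proposition}\label{prop:core}
Fix $\beta<\bar\beta$, positive numbers $f_0,\rho,\sigma,B$, a power of two $A\ge1$, and $\eps>0$ with $\eps^2>\gamma\sigma^2/(f_0\rho^2)$. Let the $t_i$ be deterministic, let $(Z_i,C_i)_{i\in W_K}$ be independent with $|Z_i|\le2$ and $|C_i|\le1$, and let $v:J_n\to\R^p$. Put $v_i=\E Z_i/\E C_i$ and $\xi_i=Z_i-C_iv_i$. Assume that
\begin{itemize}
\item[\rm(H1)] $f_0n|J|\le\#\{i:t_i\in J\}\le Bn|J|$ for every interval $J\subset J_n$ with $n|J|\ge\sqrt N$;
\item[\rm(H2)] $\E C_i\ge\rho$, $|v_i|\le1/\log n$ and $\E\langle w,\xi_i\rangle^2\le\sigma^2|w|^2$ for all $i\in W_K$ and $w\in\R^p$;
\item[\rm(H3)] $[v]_{\beta,J_n}\le B$, and $|v_i-v(t_i)|\le\psi_n/\log n$ for $i\in W_{Mk_*}$.
\end{itemize}
Let $\mathcal E\subset\R^p$ be the convex hull of $0$ and of the values $\phi(0)$ of all functions
\begin{equation}\label{eq:E}
\phi=Q-v(h\,\cdot)/\psi_n,\qquad Q\in\mathcal Q,\qquad \int_{-A}^A|\phi|^2\le\eps^2 .
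\end{equation}
Then, uniformly under these assumptions,
\[
\E\Big[\min\big\{1,\dist(\widehat v-v(0),\psi_n\mathcal E)^2\big\}\Big]=o(\psi_n^2).
\]
\end{proposition}

The proof is in Section \ref{sec:coreproof}. We first apply the proposition to the classes of \cite{NPR}. Since the constant depends on $G(u_x)$, we localize this value.

\begin{definition}
Let $p=2$ and $\beta_1,\beta_2,L_1,L_2>0$. Let $\mathcal O$ be a nonempty relatively open subset of the closed unit disc, at positive distance from $0$. The \emph{Cartesian class} $\Fc$ consists of the laws with $[g_j]_{\beta_j,(0,1)}\le L_j$ for $j=1,2$ and $G(u_x)\in\mathcal O$. Its smoothness is $\beta=\min(\beta_1,\beta_2)$. We put $\bar L_j=L_j$ if $\beta_j=\beta$, and $\bar L_j=0$ otherwise.
\end{definition}

\begin{thm}\label{thm:c}
For every Cartesian class with $\beta<\bar\beta$,
\[
\limsup_{n\to\infty}\psi_n^{-2}R_n(\widehat\mu^{\rm c},\Fc)\le\sup_{z\in\mathcal O}\Gc(z),
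\]
where
\[
\Gc(z)=\frac{\omega_\beta^2\,\gamma^r(1-|z|^2)^r}{2|z|^4}
\Big[\big(|z_2|^{2\beta+1}\bar L_1\big)^{\frac1{\beta+1}}+\big(|z_1|^{2\beta+1}\bar L_2\big)^{\frac1{\beta+1}}\Big]^{2-r}.
\]
\end{thm}

The last factor is homogeneous of degree $2$ in $z$, so $\Gc(z)\lesssim(1-|z|^2)^r|z|^{-2}$. Hence $\delta$ in \eqref{eq:NPR} is replaced by $\varrho(u_x)\ge\delta$. We now remove all smoothness from $\varrho$.

\begin{definition}\label{def:polar}
Let $p\ge2$, and fix a compact interval $I\subset(0,1)$ with $u_x$ in its interior. Let $\beta,L,\rho,\sigma>0$ with $\rho^2+\sigma^2\le1$. The \emph{polar class} $\Fp$ consists of the laws such that $[\mu]_{\beta,I}\le L$ and, for almost every $u\in I$,
\[
\varrho(u)\ge\rho,\qquad \E[\langle w,Y\rangle^2\mid U=u]\le\sigma^2\quad\text{for all unit vectors }w\perp\mu(u).
\]
\end{definition}

The last condition is automatic when $\sigma^2=1-\rho^2$, so larger values of $\sigma$ would add nothing.

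\begin{thm}\label{thm:p}
\textup{(a)} For every polar class with $\beta<\bar\beta$,
\[
\limsup_{n\to\infty}\psi_n^{-2}R_n(\widehat\mu^{\rm p},\Fp)\le\Gp(L,\rho,\sigma):=\frac{\omega_\beta^2}{2}\,L^{2-2r}\Big(\frac{\gamma\sigma^2}{\rho^2}\Big)^r .
\]
\textup{(b)} For every Cartesian class with $\beta<\bar\beta$, we have $\limsup_n\psi_n^{-2}R_n(\widehat\mu^{\rm p},\Fc)\le\sup_{\mathcal O}\widetilde\Gamma$, where
\[
\widetilde\Gamma(z)=\Gp\big(L(z),|z|,\sqrt{1-|z|^2}\big),\qquad L(z)=\frac{|z_2|\bar L_1+|z_1|\bar L_2}{|z|^2}.
\]
\end{thm}

Suppose that $\mu$ has smoothness $\beta$ while $\varrho=|G|$ has smoothness $\beta_0<\beta$, and no more, near $u_x$. Then $\min(\beta_1,\beta_2)\le\beta_0$, and part (a) improves on \eqref{eq:NPR} by a power of $n$. If $\varrho$ is discontinuous at $u_x$, then \eqref{eq:NPR} does not apply at all. By part (b), the same estimator also has the rate \eqref{eq:NPR} whenever that bound applies.

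\subsection{Minimax lower bounds}

The lower bounds concern all estimators that adapt in the following weak sense. They may depend on $F_X$.

\begin{definition}\label{def:adapt}
A sequence $(T_n)$ is \emph{rate-adaptive} on a family of classes if $R_n(T_n,\mathcal F)\le n^{-r(\beta')+o(1)}$ for every class $\mathcal F$ of the family with smoothness $\beta'<\bar\beta$.
\end{definition}

\begin{thm}\label{thm:low}
Let $\beta<\bar\beta$, and let $\Fc$ and $\Fp$ be any classes of smoothness $\beta$.
\begin{itemize}
\item[\rm(a)] If $(T_n)$ is rate-adaptive on the Cartesian classes, then $\liminf_n\psi_n^{-2}R_n(T_n,\Fc)\ge\sup_{\mathcal O}\Gc$.
\item[\rm(b)] If $(T_n)$ is rate-adaptive on the polar classes, then $\liminf_n\psi_n^{-2}R_n(T_n,\Fp)\ge\Gp(L,\rho,\sigma)$.
\item[\rm(c)] If $p=2$ and $(T_n)$ is rate-adaptive on the polar classes, then $\liminf_n\psi_n^{-2}R_n(T_n,\Fc)\ge\sup_{\mathcal O}\widetilde\Gamma$.
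\item[\rm(d)] Let $\zeta$ be independent of $X$ with von Mises density proportional to $e^{\kappa\cos\theta}$, for a given $\kappa>0$. Let $\rho=\E\cos\zeta$ and $\sigma^2=\E\sin^2\zeta$. Then \textup{(b)} remains true when all classes, including those of Definition \ref{def:adapt}, are restricted to the model $\Theta=m(X)+\zeta$.
\end{itemize}
\end{thm}

Our estimators are rate-adaptive, so the three upper limits in Theorems \ref{thm:c} and \ref{thm:p} are limits, and the inequalities are equalities. By (d), knowing the design and knowing that the noise has a given von Mises law brings no asymptotic gain.

\begin{remark}
Two estimators are really needed. If $\beta_1<\beta_2$, then $\Gc(z)=(|z_2|/|z|)^{2r}\,\widetilde\Gamma(z)$. By (c), no estimator has both the faster rates of the polar classes and the optimal constants of all Cartesian classes.
\end{remark}

Smoothness can also be measured on the original scale of $X$, with no H\"older condition on the design.

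\begin{corollary}\label{cor:unwarped}
Suppose that $X$ has a density $f_X$ which is continuous and positive at $x$. Define the polar classes with $X$ and $x$ in place of $U$ and $u_x$, and with $I=[x-\frac12,x+\frac12]$. Compute $\widehat\mu^{\rm p}$ with $t_i=X_i-x$. Then Theorem \ref{thm:p}\textup{(a)} and Theorem \ref{thm:low}\textup{(b),(d)} hold with the constant $f_X(x)^{-r}\,\Gp(L,\rho,\sigma)$.
\end{corollary}

\section{Numerical values of the constants}\label{sec:const}

Let $\omega^0_\beta$ be defined as in \eqref{eq:omega} with $[\phi]_{\beta,\R}$ in place of $[\phi]^*_{\beta,\R}$. This is the optimal recovery constant of \cite{Don,LS}, whose value for $\beta\le1$ is classical.

\begin{proposition}\label{prop:const}
If $\beta$ is not an even integer, then $\omega_\beta=\omega_\beta^0$. In particular,
\[
\omega_\beta^2=\Big(\frac{(\beta+1)(2\beta+1)}{4\beta^2}\Big)^{r}\qquad\text{for }\beta\le1 .
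\]
On the other hand, $\omega_2^2>1.08\,(\omega^0_2)^2$.
\end{proposition}

For example, if $\beta=1$ and $\bar\beta=\infty$, the adaptive risk on a polar class is equivalent to
\[
\frac12\Big(\frac{L\sigma^2\log n}{\rho^2n}\Big)^{2/3}.
\]
The excess at $\beta=2$ has a simple cause. An adaptive estimator must be very accurate at a smooth function with second derivative $b\in[-L,L]$. The difference between a member of the class and this function has second derivative in $[-L-b,L-b]$. A suitable $b\neq0$ allows a higher peak for the same $L^2$ norm.

\section{Proofs}\label{sec:proofs}

Throughout, $n$ is large and we write $\psi=\psi_n$.

\subsection{Preliminary results}

A function on a bounded interval $J$ can be written $f=Q+R$, with $Q\in\mathcal Q$, $[R]_{\beta,J}=[f]^*_{\beta,J}$, and $R,\dots,R^{(\ell)}$ vanishing at one point. Taylor's formula and the equivalence of norms on $\mathcal Q$ give
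\begin{equation}\label{eq:interp}
\max_{s\le\ell}\sup_J|f^{(s)}|+[f]_{\beta,J}\le C(\beta,|J|)\big([f]^*_{\beta,J}+\|f\|_{L^2(J)}\big).
\end{equation}
In particular $0<\omega_\beta<\infty$.

\begin{lem}\label{lem:modulus}
Let $L,\eps,\eta>0$. For all large $A$, every real $\phi$ with $[\phi]^*_{\beta,[-A,A]}\le L$ and $\|\phi\|_{L^2[-A,A]}\le\eps$ satisfies
\[
|\phi(0)|\le\omega_\beta L^{1-r}\|\phi\|_{L^2[-A,A]}^r+\eta .
\]
\end{lem}

\begin{proof}
On $\R$ the inequality holds with $\eta=0$: apply \eqref{eq:omega} to $\pm\phi(\theta\,\cdot)/(L\theta^\beta)$, where $L^2\theta^{2\beta+1}=\|\phi\|_2^2$. Suppose that there are counterexamples $\phi_A$ with $A\to\infty$. By \eqref{eq:interp} and the Arzel\`a--Ascoli theorem, a subsequence converges to some $\phi$, locally uniformly together with its first $\ell$ derivatives. If $\beta$ is an integer, then $|\phi_A^{(\beta)}+b_A|\le L$ almost everywhere for constants $b_A$. These are bounded by \eqref{eq:interp}, so we may assume that they converge. In all cases $[\phi]^*_{\beta,\R}\le L$. Fatou's lemma gives $\|\phi\|_2\le\liminf\|\phi_A\|_{L^2[-A,A]}$, so $\phi$ violates the inequality on $\R$.
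\end{proof}

\begin{lem}\label{lem:test}
For $\eta\in(0,1)$ there are $q\in C^\infty(\R)$ with $q(0)=0$ and a compactly supported $\phi$ with $\|\phi\|_2\le1$ and $\phi(0)\ge(1-\eta)\omega_\beta$, such that, for all small $\theta>0$, the function $q_\theta=q+\theta^\beta\phi(\cdot/\theta)$ satisfies
\[
[q_\theta]_{\beta,\R}\le1,\qquad \max_{s\le\ell}\sup_{[-1,1]}|q_\theta^{(s)}|\le\eta .
\]
The function $q$ satisfies the same two bounds.
\end{lem}

\begin{proof}
Let $\phi_0$ be admissible in \eqref{eq:omega} with $\phi_0(0)>(1-\eta)\omega_\beta$. Its derivatives up to order $\ell$ are bounded, by \eqref{eq:interp}. Let $\chi:\R\to[0,1]$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. Put $\phi_R=\chi(\cdot/R)\phi_0$ and let $R\to\infty$.

If $\beta$ is not an integer, Leibniz's formula gives $[\phi_R]_{\beta,\R}\le1+o(1)$. Take $R$ large, divide $\phi_R$ by this factor, and let $q=0$.

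If $\beta$ is an integer, then $|\phi_0^{(\beta)}+b|\le1$ almost everywhere for some $b$. Since $\phi_0^{(\ell)}$ is bounded, $|b|\le1$. By convexity $|\chi(\cdot/R)\phi_0^{(\beta)}+b|\le1$, and hence $|\phi_R^{(\beta)}+b|\le1+o(1)$. Dividing $\phi_R$ and $b$ by this factor gives $\phi$ and a new $b\in[-1,1]$ with $|\phi^{(\beta)}+b|\le1$. Define $q$ by $q^{(\beta)}=b\chi(2\,\cdot/\eta)$ and $q(0)=\dots=q^{(\ell)}(0)=0$. For small $\theta$, we have $q^{(\beta)}=b$ on the support of $\phi(\cdot/\theta)$, so $|q_\theta^{(\beta)}|\le1$ almost everywhere.

In both cases $|q^{(s)}|\le\eta/2$ on $[-1,1]$ for $s\le\ell$, and $q_\theta^{(s)}-q^{(s)}=O(\theta^{\beta-s})$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $0\in J$, and let $f:J\to\R^p$ satisfy $[f]_{\beta,J}\le B$ and $|f^{(s)}|\le B$ for $s\le\ell$. Let $\Psi$ be a real function whose derivatives up to order $\ell+2$ are bounded by $B$ on a convex set containing $f(J)$. Then $g=\Psi\circ f-\langle\nabla\Psi(f(0)),f\rangle$ satisfies $[g]_{\beta,J}=O(1)$ and $[g]^*_{\beta,J}=o(1)$ as $|J|\to0$, uniformly in $f$ and $\Psi$.
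\end{lem}

\begin{proof}
Subtracting a linear function from $\Psi$, we may assume $\nabla\Psi(f(0))=0$. Then $\nabla\Psi=o(1)$ on the convex hull of $f(J)$, which settles the case $\beta\le1$.

If $\beta>1$ is not an integer, then $g^{(\ell)}=\langle\nabla\Psi(f),f^{(\ell)}\rangle+R$, where $R$ and $\nabla\Psi(f)$ have bounded Lipschitz constants. Their H\"older constants of order $\beta-\ell$ are $O(|J|^{1+\ell-\beta})$, so $[g]_{\beta,J}=o(1)$.

If $\beta\ge2$ is an integer, then $g^{(\beta)}=\langle\nabla\Psi(f),f^{(\beta)}\rangle+R$ almost everywhere, where $R$ is bounded and has a bounded Lipschitz constant. So $g^{(\beta)}=R(0)+o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:core}}\label{sec:coreproof}

Markov's polynomial inequality states that $\sup|P'|\le(\deg P)^2H^{-1}\sup|P|$ on $[-H,H]$. It extends to vector-valued $P$ by projection. Hence $|P|$ is at least half its maximum on a subinterval of length $H/(2(1+\deg P)^2)$. By (H1),
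\begin{equation}\label{eq:nik}
\sup_{|t|\le k/n}|P(t)|\lesssim(1+\deg P)\,k^{-1/2}\|P\|_k,\qquad P\in\mathcal P,\ k\in\mathcal K .
\end{equation}
Since $k_*=n^{r+o(1)}$ and $r<r(\bar\beta)$, we have $M^ck_*\in\mathcal K$ for every fixed integer $c$.

\medskip
\noindent\underline{Step 1: concentration.}
The $\xi_i$ are independent, centred and bounded by $3$. Let
\[
\sigma_k^2=\sup_{w\in\mathcal P,\ \|w\|_k\le1}\sum_{i\in W_k}\E\langle w(t_i),\xi_i\rangle^2\le\sigma^2 .
\]
Let $(w_a)$ be an orthonormal basis of $(\mathcal P,\|\cdot\|_k)$. It has $p(D+1)$ elements, so
\begin{equation}\label{eq:second}
\E S_k(\xi)^2\le p(D+1)\sigma^2 .
\end{equation}
Bernstein's inequality states that a sum of independent centred variables, bounded by $b$ and with total variance at most $s^2$, exceeds $s\sqrt{2y}+by/3$ with probability at most $e^{-y}$. For $\|w\|_k=1$ it applies to $\sum_{W_k}\langle w(t_i),\xi_i\rangle$ with $s=\sigma_k$ and, by \eqref{eq:nik}, $b\lesssim D/\sqrt N$. The unit sphere of $\mathcal P$ has a $(1/\log n)$-net with at most $(3\log n)^{p(D+1)}=n^{o(1)}$ points. The maximum over this net is at least $(1-1/\log n)S_k(\xi)$. Therefore
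\begin{equation}\label{eq:tail}
\Pb\big(S_k(\xi)>\sigma_k\sqrt{2y}+1\big)\le n^{o(1)}e^{-y},\qquad 0\le y\le2\log n .
\end{equation}
Let $\Omega$ be the event that, for all $k\in\mathcal K$ and $w\in\mathcal P$,
\[
\sum_{i\in W_k}C_i|w(t_i)|^2\ge(\rho-D^{-1})\|w\|_k^2,\qquad
|\widehat\sigma_k-\sigma_k|\le D^{-2},\qquad
S_k(\xi)\le2\sigma\sqrt{\log n}+1 .
\]
We claim that $\Pb(\Omega^c)\le1/n$. The third condition is handled by \eqref{eq:tail} with $y=2\log n$. For the first two, consider the matrices with entries
\[
\sum_{i\in W_k}C_i\langle w_a(t_i),w_{a'}(t_i)\rangle,\qquad \sum_{i\in W_k}\langle w_a(t_i),\xi_i\rangle\langle w_{a'}(t_i),\xi_i\rangle .
\]
Each entry is a sum of $O(k)$ independent terms of size $O(D^2/k)$. By Hoeffding's inequality, it deviates from its mean by more than $N^{-1/4}$ with probability at most $2\exp(-c\sqrt N/D^4)\le n^{-2}$. Outside these events, both matrices are within $O(DN^{-1/4})$ of their means in operator norm. Finally, replacing $Z_i$ by $\xi_i$ changes $\widehat\sigma_k$ by at most $\max|v_i|\le1/\log n$. This proves the claim.

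As $1/n=o(\psi^2)$, we work on $\Omega$ from now on. There, the systems defining the $\widehat P_k$ are nonsingular.

\medskip
\noindent\underline{Step 2: a basic inequality.}
Write $\mathbf v=(v_i)_i$. For $P,Q\in\mathcal P$ we have $C(Q-P)=(Z-CP)-\xi-C(\mathbf v-Q)$. Taking the scalar product with $Q-P$ over $W_k$ gives
\begin{equation}\label{eq:basic}
(\rho-D^{-1})\|P-Q\|_k\le S_k(Z-CP)+S_k(\xi)+\|\mathbf v-Q\|_k .
\end{equation}
Let $Q_0\in\mathcal P$ be the Taylor polynomial of $v$ at $0$ of order $\ell$. By (H3),
\begin{equation}\label{eq:bias}
\max_{i\in W_k}|v_i-Q_0(t_i)|\lesssim(k/n)^\beta+\psi/\log n,\qquad k\le Mk_* .
\end{equation}

\medskip
\noindent\underline{Step 3: narrow windows.}
Let $k\le k_*/M$. By \eqref{eq:nik}, \eqref{eq:basic} and \eqref{eq:bias},
\begin{equation}\label{eq:narrow}
\sup_{|t|\le k/n}|\widehat P_k-Q_0|\lesssim D\big(k^{-1/2}S_k(\xi)+M^{-\beta}\psi\big)\lesssim D\sqrt{\frac{\log n}{k}} .
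\end{equation}
For $j\le k/M$ it follows that
\[
S_j(Z-C\widehat P_k)\le S_j(\xi)+\|\mathbf v-\widehat P_k\|_j\le S_j(\xi)+O\big(DM^{-1/2}\sqrt{\log n}\big).
\]
The last term and $|\widehat\sigma_j-\sigma_j|\sqrt{2\log n}$ are both $o(D^{-1}\sqrt{\log n})$. So if $k$ is not accepted, then $S_j(\xi)>\sigma_j\sqrt{2\log(\bar n/j)}+1$ for some $j\le k$. By \eqref{eq:tail}, this has probability at most $n^{o(1)}k/\bar n$. If $\widehat k=k<k_*/M$, then $2k\le k_*/M$ is not accepted. Hence
\begin{equation}\label{eq:stop}
\Pb\big(\Omega\cap\{\widehat k=k\}\big)\le n^{o(1)}k/\bar n,\qquad k<k_*/M .
\end{equation}
Let $\Delta$ be the largest of the numbers $|\widehat P_{k_s}(0)-v(0)|$ with $k_s\le k_*/M$, and $\Delta=0$ if there is none. Note that $k_s\ge\widehat k/M^{3p+3}$. On $\{\widehat k=k\}$ with $k<k_*/M$, the second bound in \eqref{eq:narrow} gives $\Delta^2\le n^{o(1)}/k$, and we use \eqref{eq:stop}. On $\{\widehat k\ge k_*/M\}$, we use the first bound in \eqref{eq:narrow} and \eqref{eq:second}. This yields
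\begin{equation}\label{eq:Delta}
\E[\Delta^2\mathbf 1_\Omega]\lesssim\frac{n^{o(1)}}{\bar n}+D^2M^{-2\beta}\psi^2+\sum_{k\in\mathcal K,\ k\ge k_*/M^{3p+4}}\frac{D^3}{k}=o(\psi^2).
\end{equation}
Indeed, the sum is $O(D^3M^{3p+4}/k_*)$ and $1/k_*\le\psi^2/\log n$.

\medskip
\noindent\underline{Step 4: wide windows.}
Let $k\ge M^2k_*$ be accepted, and put $P=\widehat P_k$. Then $S_j(Z-CP)\le\lambda_j\lesssim\sqrt{\log n}$ for all $j\le Mk_*$. We use two of these tests.

The test at $j=Mk_*$ shows that $P$ is close to an element of $\mathcal Q$ at scale $h$. By \eqref{eq:basic}, \eqref{eq:bias} and \eqref{eq:nik}, we have $|P-Q_0|\lesssim DM^\beta\psi$ on $[-Mh,Mh]$. Let $d$ be the smallest integer strictly larger than $\beta$. Applying Markov's inequality $d$ times gives
\[
|P^{(d)}|\lesssim D^{2d+1}M^{\beta-d}\,h^{-d}\psi=o(h^{-d}\psi)\quad\text{on }[-Mh,Mh].
\]
So the Taylor polynomial $Q\in\mathcal Q$ of $P$ at $0$ of order $d-1$ satisfies $|P-Q|=o(\psi)$ on $[-2Ah,2Ah]$. Put
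\[
\phi=(Q-v)(h\,\cdot)/\psi,\qquad\text{so that}\qquad P(0)-v(0)=\psi\,\phi(0).
\]

The test at $j=Ak_*$ bounds the norm of $\phi$. Note that $Ah\le j/n<2Ah$. By (H3), the functions $(v-Q_0)(h\,\cdot)/\psi$ lie in a fixed compact subset of $C[-2A,2A]$. Weierstrass approximation is uniform on compact sets and $D\to\infty$. Hence there is $Q_1\in\mathcal P$ with $|v-Q_1|=o(\psi)$ on $[-2Ah,2Ah]$. Therefore $\|\mathbf v-Q_1\|_j$, $\|v-Q_1\|_j$ and $\|P-Q\|_j$ are all $o(\sqrt{\log n})$. Moreover $2\log(\bar n/j)\sim\gamma\log n$, so $\lambda_j\le(\sigma\sqrt\gamma+o(1))\sqrt{\log n}$. Apply \eqref{eq:basic} to $P$ and $Q_1$, and divide by $\sqrt{\log n}=\psi\sqrt{nh}$. We get
\begin{equation}\label{eq:discrete}
\Big(\frac1{nh}\sum_{i\in W_j}|\phi(t_i/h)|^2\Big)^{1/2}\le\frac{\sigma\sqrt\gamma}{\rho}+\frac{2S_j(\xi)}{\rho\sqrt{\log n}}+o(1).
\end{equation}
The right side is bounded on $\Omega$, so $\|Q-Q_0\|_j\lesssim\sqrt{\log n}$. Since $Q-Q_0$ has degree at most $\beta$, \eqref{eq:nik} shows that $(Q-Q_0)(h\,\cdot)/\psi$ has bounded coefficients. Thus $\phi$ lies in a fixed compact subset of $C[-A,A]$. In particular $|P(0)-v(0)|\lesssim\psi$. Cutting $[-A,A]$ into short intervals and using equicontinuity and (H1), we also obtain
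\[
f_0\int_{-A}^A|\phi|^2\le\frac1{nh}\sum_{i\in W_j}|\phi(t_i/h)|^2+o(1).
\]
If $S_{Ak_*}(\xi)\le D$, then \eqref{eq:discrete} and the choice of $\eps$ show that $\phi$ satisfies \eqref{eq:E}. In that case $P(0)-v(0)\in\psi\mathcal E$.

\medskip
\noindent\underline{Step 5: conclusion.}
All the $k_s$ are accepted, and at most one index $s$ has $k_*/M<k_s<M^2k_*$. The function $\dist(\cdot,\psi\mathcal E)$ is convex, and it is at most $|\cdot|$ because $0\in\mathcal E$. By \eqref{eq:radon} and Steps 3 and 4, on $\Omega$,
\[
\dist(\widehat v-v(0),\psi\mathcal E)^2\lesssim\Delta^2+\psi^2\,\mathbf 1\{S_{Ak_*}(\xi)>D\}.
\]
By \eqref{eq:second}, the last event has probability $O(1/D)$. Together with \eqref{eq:Delta}, this proves the proposition. \qed

\subsection{Proofs of main results}

\subsubsection{Reduction to Proposition \ref{prop:core}}\label{sec:reduce}

Let $U_i=F_X(X_i)$. Almost surely $t_i=H_n(U_i)-H_n(u_x)$, where $H_n$ is the empirical distribution function of the $U_i$. Let $k\in\{Mk_*,2K\}$. Apply Bernstein's inequality at the points of $u_x+\mathbb Z/n$, and use monotonicity between them. With probability $1-O(1/n)$,
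\[
\sup_{|u-u_x|\le2k/n}|H_n(u)-H_n(u_x)-(u-u_x)|\lesssim\sqrt{k\log n}/n=o(k/n).
\]
On this event, by monotonicity again, $|t_i|\le k/n$ implies
\begin{equation}\label{eq:ranks}
|U_i-u_x|\le2k/n,\qquad |U_i-u_x-t_i|\lesssim\sqrt{k\log n}/n .
\end{equation}
Also, each multiple of $1/n$ in $[-2K/n,2K/n]$ equals exactly one $t_i$. So (H1) holds with any $f_0<1$.

Put $\beta_\circ=\min(\beta,1)$ and $\tau_n=(K/n)^{\beta_\circ}+\sqrt{(\log n)/K}=o(1/\log n)$. By \eqref{eq:interp}, $G$ is $\beta_\circ$-H\"older uniformly on a Cartesian class, and $\mu$ is $\beta_\circ$-H\"older near $u_x$ uniformly on a class of either type. By Hoeffding's inequality, with probability $1-O(1/n)$, the vector $\bar Y$ is within $O(\tau_n)$ of the average of the corresponding $G(U_i)$. This average is $G(u_x)+O(\tau_n)$ on a Cartesian class. On either type of class it is $\bar\varrho\,\mu(u_x)+O(\tau_n)$, with $\bar\varrho$ bounded away from $0$. Hence
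\begin{equation}\label{eq:pilot}
|e-G(u_x)|\lesssim\tau_n\ \text{ for }\widehat\mu^{\rm c},\qquad |e-\mu(u_x)|\lesssim\tau_n\ \text{ for }\widehat\mu^{\rm p}.
\end{equation}
The exceptional events add $O(1/n)=o(\psi^2)$ to the risk. Outside them, we condition on all the $U_i$ and on the responses entering $\bar Y$. The pairs $(Z_i,C_i)_{i\in W_K}$ are then independent.

In each case below, $v_i=v(U_i-u_x)$ for a function $v$ that is uniformly $\beta_\circ$-H\"older and of size $O(\tau_n)$ on $[-4K/n,4K/n]$. Thus $|v_i|\le1/\log n$. For $i\in W_{Mk_*}$, \eqref{eq:ranks} gives
\[
|v_i-v(t_i)|\lesssim\big(\sqrt M\,h^{\beta+1}\big)^{\beta_\circ}=o(\psi/\log n),
\]
because $(\beta+1)\beta_\circ>\beta$. Only the bounds on $\E C_i$, on the variances and on $[v]_{\beta,J_n}$ remain to be checked.

In each case, $y_0=e+v(0)$ has direction $\mu(u_x)$ and norm bounded away from $0$. The set $\mathcal E$ is bounded, by \eqref{eq:interp}. For $a\in\mathcal E$, let $a^\perp$ be its component orthogonal to $y_0$. Then
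\[
|\dir(y_0+\psi a)-\dir(y_0)|=\psi|a^\perp|/|y_0|+O(\psi^2).
\]
Since $|\dir(y')-\dir(y)|\le2\min(1,|y'-y|/|y|)$, Proposition \ref{prop:core} and Minkowski's inequality bound the conditional risk by
\begin{equation}\label{eq:risk}
\frac{\psi^2}{2}\Big(\sup_{a\in\mathcal E}\frac{|a^\perp|}{|y_0|}+o(1)\Big)^2 .
\end{equation}
By convexity, it suffices to bound $|a^\perp|$ for $a=\phi(0)$ with $\phi$ as in \eqref{eq:E}.

\subsubsection{Proof of Theorem \ref{thm:c}}

Take any sequence of laws in $\Fc$. Passing to a subsequence, we may assume that $G(u_x)\to z$, a point of the closure of $\mathcal O$. As $\Gc$ is continuous away from $0$, it suffices to obtain the bound $\Gc(z)$.

Here $C_i=1$, $v=G(u_x+\cdot)-e$ and $y_0=G(u_x)$. Also $\xi_i=Y_i-G(U_i)$, so $\E|\xi_i|^2=1-|z|^2+o(1)$. Suppose that $\beta_j>\beta$, and let $s$ be the largest integer not exceeding $\beta$. By \eqref{eq:interp}, $g_j^{(s)}$ is uniformly bounded and uniformly H\"older of order $\min(1,\beta_j-s)>\beta-s$. Since $|J_n|\to0$, we conclude that, whether or not $\beta_j>\beta$,
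\begin{equation}\label{eq:gj}
[g_j(u_x+\cdot)]_{\beta,J_n}=O(1),\qquad [g_j(u_x+\cdot)]^*_{\beta,J_n}\le\bar L_j+o(1).
\end{equation}
So Proposition \ref{prop:core} applies with $\rho=1$ and any $\eps^2>\gamma(1-|z|^2)$.

Fix $\eta>0$ and take $A$ large. Let $\phi=(\phi_1,\phi_2)$ be as in \eqref{eq:E}, and let $\eps_j=\|\phi_j\|_{L^2[-A,A]}$. Since $\psi=h^\beta$, we have $[\phi_j]^*_{\beta,[-A,A]}\le\bar L_j+\eta$. Lemma \ref{lem:modulus} gives
\[
|\phi_j(0)|\le\omega_\beta(\bar L_j+\eta)^{1-r}\eps_j^r+\eta,\qquad \eps_1^2+\eps_2^2\le\eps^2 .
\]
Moreover $|a^\perp|/|y_0|=|z_2a_1-z_1a_2|/|z|^2+o(1)$. For $c_1,c_2\ge0$, H\"older's inequality and its equality case give
\begin{equation}\label{eq:holder}
\max_{\eps_1^2+\eps_2^2\le\eps^2}(c_1\eps_1^r+c_2\eps_2^r)=\eps^r\big(c_1^{2/(2-r)}+c_2^{2/(2-r)}\big)^{(2-r)/2}.
\end{equation}
Insert these bounds in \eqref{eq:risk}. Let $n\to\infty$, then $\eta\to0$ and $\eps^2\to\gamma(1-|z|^2)$. With $c_1=|z_2|\bar L_1^{1-r}$, $c_2=|z_1|\bar L_2^{1-r}$ and $2/(2-r)=(2\beta+1)/(\beta+1)$, the limit is $\Gc(z)$. \qed

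\subsubsection{Proof of Theorem \ref{thm:p}}

Let $\Phi(y)=y/\langle y,e\rangle-e$. This map is unchanged when $y$ is multiplied by a positive number, so $v_i=\Phi(G(U_i))=\Phi(\mu(U_i))$. We take $v=\Phi\circ\mu(u_x+\cdot)$. Then $y_0=\mu(u_x)/\langle\mu(u_x),e\rangle$ and $|y_0|\ge1$. By \eqref{eq:pilot},
\[
\E C_i=\varrho(U_i)(1+o(1)),\qquad \xi_i=Y_i-\langle Y_i,\mu(U_i)\rangle\mu(U_i)+O(\tau_n).
\]
If $y$ is a positive multiple of $\mu(u_x)$, the differential of $\Phi$ at $y$ is $|y|^{-1}(\Pi+o(1))$, where $\Pi$ is the orthogonal projection on $\mu(u_x)^\perp$.

(a) The displayed relations give (H2) with any $\rho'<\rho$ and $\sigma'>\sigma$. Let $w$ be a unit vector. By \eqref{eq:interp}, Lemma \ref{lem:comp} applies to $f=\mu(u_x+\cdot)$ and $\Psi=\langle w,\Phi\rangle$. It gives, uniformly in $w$,
\[
[v]_{\beta,J_n}=O(1),\qquad[\langle w,v\rangle]^*_{\beta,J_n}\le L+o(1).
\]
So Proposition \ref{prop:core} applies with any $\eps^2>\gamma\sigma^2/\rho^2$. Fix $\eta>0$, take $A$ large, and apply Lemma \ref{lem:modulus} to $\langle w,\phi\rangle$ for every $w$. We find that $|a|\le\omega_\beta(L+\eta)^{1-r}\eps^r+\eta$ on $\mathcal E$. Insert this in \eqref{eq:risk}, then let $\eta\to0$ and $\eps^2\to\gamma\sigma^2/\rho^2$.

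(b) As before, we may assume that $G(u_x)\to z$. Then $\varrho(U_i)=|z|+o(1)$, so (H2) holds with any $\rho'<|z|$ and $\sigma'^2>1-|z|^2$. We have $v=\Phi\circ G(u_x+\cdot)$, and the range of $\Pi$ is spanned by a unit vector tending to $(z_2,-z_1)/|z|$. Lemma \ref{lem:comp} with $f=G(u_x+\cdot)$, together with \eqref{eq:gj}, gives $[v]_{\beta,J_n}=O(1)$ and $[\langle w,v\rangle]^*_{\beta,J_n}\le L(z)+o(1)$. We conclude as in (a). \qed

\subsubsection{Proof of Theorem \ref{thm:low}}

The next lemma is a version of the argument in \cite{Lepski,BL}.

\begin{lem}\label{lem:two}
Let $\Pb_0,\Pb_1$ be laws of $(X,Y)$, depending on $n$, with targets $\mu_0(u_x)$ and $\mu_1(u_x)$. Suppose that
\[
\frac{d\Pb_1}{d\Pb_0}=1+V,\qquad\|V\|_\infty\to0,\qquad\limsup_n\frac{n\,\E_0V^2}{\log n}<\gamma .
\]
Let $T_n$ be a possibly randomized estimator with $\E_0d_c(T_n,\mu_0(u_x))\le n^{-r(\beta')+o(1)}$ for every $\beta'<\bar\beta$. Then
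\[
\liminf_n\psi^{-2}\E_1d_c(T_n,\mu_1(u_x))\ge\tfrac12\liminf_n\psi^{-2}|\mu_1(u_x)-\mu_0(u_x)|^2 .
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be the log-likelihood ratio of the sample. Since $\E_0V=0$, its mean under $\Pb_1$ is $n\E_0[(1+V)\log(1+V)]=(\frac12+o(1))n\E_0V^2$. Its variance is $O(n\E_0V^2)=O(\log n)$. By Chebyshev's inequality, $\Pb_1(\Lambda>c\log n)\to0$ for some $c<\gamma/2$. Choose $\beta'<\bar\beta$ with $r(\beta')-r>c$. For every $t>0$, a change of measure and Markov's inequality give
\[
\Pb_1\big(|T_n-\mu_0(u_x)|>t\psi\big)\le o(1)+n^{c+r-r(\beta')+o(1)}\to0 .
\]
The triangle inequality concludes the proof.
\end{proof}

Fix a small $\eta>0$ and take $q,\phi$ from Lemma \ref{lem:test}. Below, $q$ and $q_\theta$ are evaluated at $u-u_x$. For $L,\eps>0$ let $\theta(L,\eps)=(\eps/L)^{2/(2\beta+1)}h$. With this value of $\theta$, the function $\varphi=L(q_\theta-q)$ tends to $0$ uniformly, its support shrinks to $u_x$, and
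\begin{equation}\label{eq:bump}
n\int\varphi^2\le\eps^2\log n,\qquad \varphi(u_x)\ge(1-\eta)\,\omega_\beta L^{1-r}\eps^r\psi .
\end{equation}
In each construction we specify the law of $Y$ given $U$, and $\E_0[V\mid U]=0$. So both laws have the given design.

\medskip
\noindent\underline{Part (a).}
Fix $z\in\mathcal O$. We may assume $|z|<1$, since otherwise $\Gc(z)=0$. Choose signs $s_1,s_2$ with $s_1z_2\ge0\ge s_2z_1$, and $\eps_1,\eps_2>0$ with $\eps_1^2+\eps_2^2<\gamma(1-|z|^2)$. With $\theta_j=\theta(L_j,\eps_j)$, put
\[
G_0=z+(s_1\bar L_1q,\ s_2\bar L_2q),\qquad G_1=z+(s_1\bar L_1q_{\theta_1},\ s_2\bar L_2q_{\theta_2}).
\]
For small $\eta$, both take values in a compact subset of the open disc.

Consider the chord through $G_0(u)$ parallel to $G_1(u)-G_0(u)$, or parallel to a fixed vector if this difference is $0$. Under $\Pb_0$, given $U=u$, let $Y$ be supported on the two endpoints of this chord, with mean $G_0(u)$. Then $\E_0[|Y-G_0|^2\mid U]=1-|G_0|^2$. Put
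\[
V=\frac{\langle G_1-G_0,\ Y-G_0\rangle}{1-|G_0|^2}.
\]
Since $Y-G_0$ is parallel to $G_1-G_0$,
\begin{equation}\label{eq:chord}
\E_0[(1+V)Y\mid U]=G_1,\qquad \E_0[V^2\mid U]=\frac{|G_1-G_0|^2}{1-|G_0|^2}.
\end{equation}
Thus $\Pb_1\in\Fc$ for large $n$. The function $G_0$ is smooth and does not depend on $n$. So, for each $\beta'$, all the laws $\Pb_0$ lie in one Cartesian class of smoothness $\beta'$. By \eqref{eq:bump} and \eqref{eq:chord}, Lemma \ref{lem:two} applies. The distance between the targets is at least
\[
(1-\eta)\,\omega_\beta|z|^{-2}\big(|z_2|\bar L_1^{1-r}\eps_1^r+|z_1|\bar L_2^{1-r}\eps_2^r\big)\psi-O(\psi^2).
\]
Let $\eta\to0$ and optimize over $(\eps_1,\eps_2)$ by \eqref{eq:holder}. This gives $\Gc(z)$.

The same bound holds if the classes are restricted to laws with a conditional density. Indeed, rotate each $Y_i$ by an independent angle, uniform on a short symmetric interval. This multiplies $G_0$ and $G_1$ by a constant slightly below $1$, and preserves the targets and membership in the classes. An estimator based on the rotated data is a randomized estimator based on the original data.

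\medskip
\noindent\underline{Part (b).}
Fix $L'<L$, $\sigma'<\sigma$ and $\eps^2<\gamma\sigma'^2/\rho^2$. Let $a_0=L'q$ and $a_1=L'q_{\theta(L',\eps)}$, and put $\varphi=a_1-a_0$. Identify a fixed plane of $\R^p$ with $\mathbb C$, and set $\mu_0=\exp(\mathrm ia_0)$ and $\mu_1=\exp(\mathrm ia_1)$.

If $\ell=0$, then $[\mu_1]_{\beta,I}\le L'$. If $\ell\ge1$, then $\mu_1^{(\ell)}=(\mathrm ia_1^{(\ell)}+R)\mu_1$, where $R$ is a polynomial in $a_1',\dots,a_1^{(\ell-1)}$ without constant term. The functions $R\mu_1$ and $\mu_1$ have Lipschitz constants $O(\eta)$ on $I$. Hence $[\mu_1]_{\beta,I}\le L'+O(\eta)\le L$ for small $\eta$.

Under $\Pb_0$, let $Y=(Y_\parallel+\mathrm iY_\perp)\mu_0(U)$, with $U,Y_\parallel,Y_\perp$ independent. Here $Y_\perp=\pm\sigma'$ has mean $0$, and $Y_\parallel=\pm\sqrt{1-\sigma'^2}$ has mean $\rho$. This is possible because $\rho^2+\sigma'^2\le1$. The law $\Pb_0$ is fixed and belongs to a polar class of each smoothness. Put
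\[
V=\rho\,Y_\perp\tan\varphi(U)/\sigma'^2 .
\]
Under $\Pb_1$, the conditional mean is $\rho(1+\mathrm i\tan\varphi)\mu_0=(\rho/\cos\varphi)\mu_1$. The component of $Y$ orthogonal to $\mu_1$ has norm at most $\sigma'+|\varphi|\le\sigma$. So $\Pb_1\in\Fp$. Finally, $\E_0[V^2\mid U]=(1+o(1))\rho^2\varphi^2/\sigma'^2$. By \eqref{eq:bump}, Lemma \ref{lem:two} gives the lower bound $\frac12(1-\eta)^2\omega_\beta^2L'^{\,2-2r}\eps^{2r}$. Let $\eta$, $\eps$, $L'$ and $\sigma'$ tend to their limits.

\medskip
\noindent\underline{Part (c).}
Fix $z\in\mathcal O$. We may assume that $|z|<1$ and $L(z)>0$. Let $\eps^2<\gamma(1-|z|^2)/|z|^2$. Define $G_0$ and $G_1$ as in (a), but with $\theta_1=\theta_2=\theta:=\theta(L(z),\eps)$. Put
\[
\mu_0=\dir(G_0),\qquad \widetilde G_0=\langle G_1,\mu_0\rangle\mu_0,\qquad \varphi=L(z)(q_\theta-q).
\]
Apply the chord construction to $\widetilde G_0$ and $G_1$. Then $\Pb_1\in\Fc$. Under $\Pb_0$, the mean direction is the fixed smooth function $\mu_0$ and the concentration is at least $|z|/2$. So, for each $\beta'$, the laws $\Pb_0$ lie in one polar class of smoothness $\beta'$.

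The vector $G_1-\widetilde G_0$ is the component of $G_1-G_0$ orthogonal to $\mu_0$. Its norm is $(|z|+o(1))|\varphi|$. By \eqref{eq:bump} and \eqref{eq:chord}, Lemma \ref{lem:two} applies. The targets are at distance $(1+o(1))\varphi(u_x)$. Letting $\eta$ and $\eps$ tend to their limits gives $\widetilde\Gamma(z)$.

\medskip
\noindent\underline{Part (d).}
Take $a_0,a_1,\varphi$ as in (b), with $\eps^2<\gamma\sigma^2/\rho^2$. Let $\Pb_0$ and $\Pb_1$ be the von Mises models with mean angles $a_0(U)$ and $a_1(U)$. With $\zeta=\Theta-a_0(U)$,
\[
V=\exp\{\kappa\cos(\zeta-\varphi)-\kappa\cos\zeta\}-1=\kappa\varphi\sin\zeta+O(\varphi^2).
\]
Integration by parts gives $\rho=\kappa\sigma^2$. Hence $\E_0[V^2\mid U]=(1+o(1))\rho^2\varphi^2/\sigma^2$, and we conclude as in (b). \qed

\subsubsection{Proof of Corollary \ref{cor:unwarped}}

Cover $[-2K/n,2K/n]$ by consecutive cells of length $N^{1/4}/n$. By Bernstein's inequality, with probability $1-O(1/n)$, each cell contains $(f_X(x)+o(1))N^{1/4}$ of the $t_i$. Then (H1) holds with any $f_0<f_X(x)$, and the number of responses entering $\bar Y$ is of order $K$. Now $v_i=v(t_i)$ exactly, so \eqref{eq:ranks} is not needed. The rest of Section \ref{sec:reduce} and the proof of Theorem \ref{thm:p}(a) apply with any $\eps^2>\gamma\sigma^2/(f_X(x)\rho^2)$. In the lower bounds, $\E_0V^2$ is multiplied by $f_X(x)+o(1)$, so the upper limit for $\eps^2$ is divided by $f_X(x)$. \qed

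\subsubsection{Proof of Proposition \ref{prop:const}}

For noninteger $\beta$ the seminorms agree. Replacing $\phi$ by its even part preserves $\phi(0)$ and increases neither seminorm nor the $L^2$ norm. If $\beta$ is odd, the $\beta$-th derivative of the even part is $(\phi^{(\beta)}(t)-\phi^{(\beta)}(-t))/2$, which is bounded by $[\phi]^*_{\beta,\R}$. So $\omega_\beta=\omega^0_\beta$ in this case too.

By scaling, $\omega_\beta^{-2/r}$ is the infimum of $\|\phi\|_2^2$ under the constraints $\phi(0)=1$ and $[\phi]^*_{\beta,\R}\le1$. The same holds for $\omega_\beta^0$ with $[\phi]_{\beta,\R}$. For $\beta\le1$, the latter constraints force $|\phi(t)|\ge(1-|t|^\beta)_+$. This minorant is admissible, and its squared norm is $4\beta^2/((\beta+1)(2\beta+1))$.

Let $\beta=2$. An even $\phi$ with $\phi(0)=1$ and $|\phi''|\le1$ satisfies $\phi(t)\ge1-t^2/2$, so $\|\phi\|_2^2\ge16\sqrt2/15$. On the other hand, consider the even $C^1$ function
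\[
\phi(t)=1-\tfrac34t^2\quad\big(|t|\le\tfrac1{\sqrt3}\big),\qquad
\phi(t)=\tfrac14\big(\tfrac4{\sqrt3}-|t|\big)_+^2\quad\big(|t|>\tfrac1{\sqrt3}\big).
\]
Its second derivative lies in $[-\frac32,\frac12]$, so $[\phi]^*_{2,\R}\le1$, and $\|\phi\|_2^2=71/(30\sqrt3)$. Therefore $\omega_2^2/(\omega_2^0)^2\ge(32\sqrt6/71)^{4/5}>1.08$. \qed

\section{Conclusion}

We have determined the exact pointwise adaptive risk for the circular regression classes of \cite{NPR}, with an unknown design and over the whole range of smoothness. We have done the same, on every sphere, for classes in which only the mean direction is smooth. The two optima cannot be reached by one estimator, and the cost of the second on the first family of classes is an explicit constant factor.

These results are asymptotic, for fixed class parameters. The remainders in our proofs decrease very slowly, so we make no claim about moderate sample sizes, and we have run no simulations. Finite-sample bounds that remain sharp when the concentration tends to $0$ with $n$ would be a natural next step. We also do not know whether $\omega_\beta>\omega_\beta^0$ at every even integer.

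\end{document}
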